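\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tdep}{t_{\rm dep}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcounter{stat}
\newenvironment{stat}[1]
{\par\bigskip\refstepcounter{stat}\noindent\textbf{#1 \arabic{stat}.}\ }
{\par\bigskip}
\newenvironment{pf}[1][]
{\par\noindent\textbf{Proof}#1.\quad}{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf Spin resonances and the breakdown of the Derbenev--Kondratenko formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polarization of an electron beam in a storage ring is commonly computed from the Derbenev--Kondratenko formula. We ask whether the formula follows from the underlying Bloch equation in the limit of weak damping at fixed spin-orbit coupling. For the standard model with linear orbits the answer is negative. We prove that for all Diophantine orbital tunes, every non-resonant spin tune and almost every coupling, the spin diffusion integral in the formula is infinite, and the limiting polarization does not have the assumed form unless it is zero. For a residual set of rings, with no restriction on the size of the coupling, the equilibrium polarization tends to zero. The depolarization time is then much shorter than the damping time, although by less than any power of the damping rate.
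\end{abstract}

\section{Introduction}

Electrons circulating in a storage ring polarize themselves, because synchrotron radiation flips their spins more often in one direction than in the other. The same radiation kicks the orbits at random, and the fields of the focusing magnets turn these kicks into a loss of polarization. The accepted picture of the balance is an adiabatic one. At each point of phase space there is a direction $n$, the invariant spin field, such that the spin component along $n$ is conserved between photon emissions. Precession is much faster than damping, so the other components average out. An emission then depolarizes only because $n$ depends on the relative energy deviation $\delta$ of the electron. In this way Derbenev and Kondratenko \cite{DK72,DK73} concluded that the local polarization in equilibrium is $P_{\rm DK}\,n$, with the constant
\begin{equation}\label{DK}
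P_{\rm DK}=-\frac{8}{5\sqrt3}\;
\frac{\oint d\theta\,\big\langle |\varrho|^{-3}\,\hat b\cdot(n-\partial_\delta n)\big\rangle}
{\oint d\theta\,\big\langle |\varrho|^{-3}\big(1-\frac29(n\cdot\hat\beta)^2+\frac{11}{18}|\partial_\delta n|^2\big)\big\rangle}\,.
\end{equation}
Here $\theta$ is the azimuth, $\varrho$ the bending radius, $\hat b$ and $\hat\beta$ are the directions of field and velocity, and $\langle\cdot\rangle$ is the average over the beam. The last term in the denominator gives the rate of depolarization. We call it the spin diffusion integral. Formula (\ref{DK}) is the basis of most analytical work on radiative polarization, cf.\ the review \cite{MSY}.

A more basic description is the Bloch equation for the polarization density \cite{DK75}, in which $n$ does not appear. Corrections to (\ref{DK}) have been suspected from the start. In view of the planned colliders FCC-ee and CEPC, Heinemann et al.\ \cite{H20} pose the problem of deciding, from the Bloch equation, whether the formula is complete and where it applies. We study this problem for their model, in which the orbital motion is linear and the precession vector is an affine function of the orbit. We multiply all radiative terms by a small parameter $\eps$. To leading order this changes neither the size of the beam nor (\ref{DK}), and as $\eps\to0$ the assumed separation of time scales becomes perfect. Our goal is to show that the formula nevertheless fails for typical rings.

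The reason can be seen in a caricature. The precession frequency depends on the orbital amplitudes. It is therefore in resonance with a harmonic of the orbital motion on a dense family of hypersurfaces. Near one of them, $n$ points along $(w,0,x)$, where $x$ is the detuning and $w$ the strength of the resonance. Thus $n$ turns over within a layer of width $|w|$, and
\[
\int dx\,|\partial_x n|^2=\frac{\pi}{2|w|}\qquad\mbox{if } w\neq0\,.
\]
The weaker a resonance is, the more it contributes. Once the damping is weak enough to resolve the layer, the layer absorbs polarization. That local resonances may act as absorbers is noted in \cite{Barber}.

There are three obstacles to a proof. Since the precession vector is affine, the strengths of high order are not free parameters, and they could vanish. They do vanish in some solvable models. Secondly, we may not assume that $n$ is smooth or given by perturbation theory. Finally, a Gaussian beam extends to amplitudes at which the spin motion is far from a uniform precession. We treat the first two by decoupling three resonant Fourier modes from all others and continuing the resonance strength analytically in the coupling. For the third we take the orbital tunes close to rational values. The spin motion is then adiabatic at all amplitudes.

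Earlier work falls into three groups.

\noindent (i) In accelerator physics, a term for resonance crossing was proposed in \cite{DK72}. It is compared with simulations in \cite{DBBQ}, and an isolated resonance is studied in \cite{Duan}. A solvable model in which the depolarization rate of (\ref{DK}) is only approximate is given in \cite{BH}. The kinetic approach is developed further in \cite{H26}. The existence of $n$ is discussed in \cite{BEH,EH}. To our knowledge it was not known whether the spin diffusion integral of a typical ring is finite, nor what the Bloch equation gives for such a ring as $\eps\to0$.

\noindent (ii) On a single orbital torus the spin motion is a quasi-periodic $SO(3)$ cocycle. Near constants, such cocycles are reducible for almost all parameters in suitable families \cite{Krikorian} and ergodic for generic ones \cite{Eliasson}. These results do not decide our question, which concerns the derivative of $n$ across the tori and the much smaller class of affine precession vectors. The use of pluripotential theory to prove generic divergence of normalizations is due to P\'erez-Marco \cite{PM}. We apply it to resonance strengths instead of Taylor coefficients.

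\noindent (iii) The link between fast relaxation under weak noise and the absence of eigenfunctions in $H^1$ was established by Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}. We prove the version needed for degenerate, time-periodic noise.

Section 2 contains the model and the results. Section 3 collects some tools. The divergence of the spin diffusion integral is proved in Section 4. In Section 5 we exclude eigenfields of class $H^1$ for generic rings, and in Section 6 we draw the conclusions for the Bloch equation.

\section{Setting and main results}

\subsection{The model}

Phase space is $\C^d\cong\R^{2d}$ with $d\geq1$; the physical case is $d=3$. The azimuth $\theta$ serves as time and is measured in turns. For $\omega\in\R^d$ let $T_\theta z=(e^{i\omega_j\theta}z_j)_{j=1}^d$ and $T=T_1$. Orbit and spin obey
\begin{align}
dZ&=\big(i\omega Z+\eps D(\theta)Z\big)\,d\theta+\sqrt\eps\,\sigma(\theta)\,dW_\theta\,,\label{orbit}\\
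\frac{dS}{d\theta}&=\big(\nu e_3+C(\theta)Z\big)\times S\,.\label{spin}
\end{align}
Here $\omega$ acts diagonally and $W$ is a scalar Brownian motion. The real-linear map $D(\theta)$ and the vector $\sigma(\theta)\in\C^d$ are bounded, measurable and $1$-periodic. Each mode is assumed to be damped and excited. After rescaling the $z_j$ this reads
\begin{equation}\label{damp}
\int_0^1d\theta\,|\sigma_j(\theta)|^2=-2\int_0^1d\theta\,{\rm tr}\,D_{jj}(\theta)>0\,,\qquad j=1,\dots,d\,,
\end{equation}
where $D_{jj}$ is the $j$-th diagonal $2\times2$ block. The spin-orbit coupling $C$ belongs to the Fr\'echet space $\mathcal C$ of smooth $1$-periodic functions with values in the real-linear maps $\C^d\to\R^3$. A {\em ring} is a point $(\omega,\nu,C)$ of $\R^d\times\R\times\mathcal C$.

We call $\omega$ non-resonant if $e^{il\cdot\omega}\neq1$ for all $l\in\Z^d\setminus\{0\}$. It is Diophantine if, for some $c>0$ and $\kappa\geq1$,
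\begin{equation}\label{dio}
|e^{il\cdot\omega}-1|\geq c\,|l|^{-\kappa}\,,\qquad l\neq0\,,
\end{equation}
where $|l|=\sum_j|l_j|$. The pair $(\omega,\nu)$ is non-resonant if $\omega$ is non-resonant and $e^{il\cdot\omega}\neq e^{i\nu}$ for all $l\in\Z^d$. Below, $c$ denotes positive constants which may change from line to line.

\begin{stat}{Lemma}\label{gauss}
Let $\omega$ be non-resonant. There is an integer $m$ such that the real $2d\times2d$ matrix
\begin{equation}\label{gram}
\int_0^m d\theta\,\big(T_{-\theta}\sigma(\theta)\big)\big(T_{-\theta}\sigma(\theta)\big)^{\rm T}
\end{equation}
is positive definite. For small $\eps$, (\ref{orbit}) has a unique $1$-periodic law $\mu_{\eps,\theta}$. It is a centered Gaussian, and its covariance $\Sigma_{\eps,\theta}$ tends to $1$ as $\eps\to0$, uniformly in $\theta$.
\end{stat}

The proof is given in Section 3. Let $\mu$ be the standard Gaussian measure. We identify $L^2(\mu_{\eps,0})$ with $L^2(\mu)$ through $z\mapsto\Sigma_{\eps,0}^{1/2}z$. Functions take values in $\C^3$, and $H^1(\mu)$ consists of those $u\in L^2(\mu)$ with $\nabla u\in L^2(\mu)$. Its embedding in $L^2(\mu)$ is compact.

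For $\eps=0$ and $Z_0=z$, write the solution of (\ref{spin}) as $S_\theta=R_\theta(z)S_0$, and let $R=R_1$. The one-turn operator
\[
(Uu)(z)=R(z)^{-1}u(Tz)
\]
is unitary on $L^2(\mu)$. An {\em invariant spin field} is a measurable real unit vector field with $Un=n$. It extends to a $1$-periodic field by $n(\theta,T_\theta z)=R_\theta(z)n(z)$. The noise in (\ref{orbit}) acts along the energy axis, so the depolarization rate in (\ref{DK}) is $\eps I_{\rm DK}$, with
\begin{equation}\label{IDK}
I_{\rm DK}=\inf_n\;\frac12\int_0^1d\theta\int\mu(dz)\,\big|\big(\sigma(\theta)\cdot\nabla\big)n(\theta,z)\big|^2\,.
\end{equation}
The infimum runs over all invariant spin fields and is $\infty$ if there is none. It allows for the best choice of the sign of $n$ on each torus. The derivative is taken in the sense of distributions, and the inner integral is $\infty$ if the derivative is not in $L^2(\mu)$. This is the meaning required by the derivation of (\ref{DK}), where the integral measures the mean square change of $n$ under a small jump in energy.

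The Bloch equation for the polarization density $\eta$ is
\begin{equation}\label{bloch}
\partial_\theta\eta=\mathcal L_\eps\eta+\big(\nu e_3+C(\theta)z\big)\times\eta-\eps\,\Gamma\eta+\eps\,\xi_\eps\,\mu_{\eps,\theta}\,.
\end{equation}
Here $\mathcal L_\eps$ is the Fokker--Planck operator of (\ref{orbit}), and $\mu_{\eps,\theta}$ also denotes the Gaussian density. The last two terms are $1$-periodic and describe spin flips and kinetic polarization. We assume that $\Gamma(\theta,z)$ is a bounded symmetric matrix with $\Gamma\geq\gamma(\theta)\geq0$ and $\int_0^1\gamma>0$. The real field $\xi_\eps(\theta,\cdot)$ is assumed bounded in $L^2(\mu_{\eps,\theta})$, uniformly in $\eps$ and $\theta$.

The local polarization is $p=\eta/\mu_{\eps,\theta}$. Solutions are understood in the usual probabilistic sense: $p(\theta,z)=\E[S_\theta\,|\,Z_\theta=z]$, with $-\eps\Gamma S+\eps\xi_\eps$ added to (\ref{spin}). The homogeneous evolution contracts the $L^2$-norm of $p$ by a factor $\exp(-\eps\int_0^1\gamma)$ per turn. Hence there is a unique periodic solution $p_\eps(\theta)$ in $L^2$, the {\em equilibrium polarization}, and its norm is bounded uniformly in $\eps$ and $\theta$.

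If the last two terms in (\ref{bloch}) are dropped, one turn acts on $p$ as the adjoint of the contraction
\[
(P_\eps u)(z)=\E\big[\mathcal R_1^{-1}u(Z_1)\,\big|\,Z_0=z\big]\,,
\]
where $\mathcal R_\theta$ is the random rotation solving (\ref{spin}). The {\em depolarization time} is
\[
\tdep(\eps)=\inf\big\{j\geq1:\ \|P_\eps^j\|\leq\tfrac12\big\}\,.
\]
The Derbenev--Kondratenko theory predicts that $p_\eps\to P_{\rm DK}\,n$ and that $\tdep$ is of order $(\eps I_{\rm DK})^{-1}$.

\subsection{Main results}

Given $(\omega,\nu)$, we call $C$ {\em exceptional} if some ball around $z=0$ carries an invariant spin field of class $H^1$.

\begin{stat}{Theorem}\label{div}
Let $\omega$ be Diophantine and $(\omega,\nu)$ non-resonant. There is a finite-dimensional subspace $\mathcal P\subset\mathcal C$ such that, for every $C_0\in\mathcal C$, the exceptional couplings have Lebesgue measure zero in $C_0+\mathcal P$. They also form a meagre subset of $\mathcal C$. For every coupling which is not exceptional,
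\[
I_{\rm DK}=\infty\,.
\]
\end{stat}

Thus the integral diverges for almost every coupling in the sense of prevalence \cite{HSY}. The assumption on $(\omega,\nu)$ holds Lebesgue almost everywhere. Taken literally, the formula now predicts that the polarization is lost at once. This is not what the Bloch equation gives.

\begin{stat}{Theorem}\label{dyn}
Let $(\omega,\nu)$ be non-resonant and $C\in\mathcal C$.
\begin{enumerate}
\item For every $\delta>0$ one has $\tdep(\eps)\geq\eps^{-1+\delta}$ for all sufficiently small $\eps$.
\item Every sequence $\eps\to0$ has a subsequence along which $p_\eps(0)$ converges in $L^2(\mu)$. The limit satisfies $p_0\in H^1(\mu)$ and $Up_0=p_0$. If $C$ is not exceptional, then
\[
\mathop{\rm ess\,inf}_{|z|<r}|p_0(z)|=0\qquad\mbox{for every }r>0\,.
\]
\end{enumerate}
\end{stat}

For almost every ring, therefore, $p_0$ is not of the form $P\,n$ with a constant $P\neq0$. No correction to the value of $P_{\rm DK}$ can repair this. For generic rings we can identify the limit on all of phase space.

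\begin{stat}{Theorem}\label{gen}
There is a residual set of rings with non-resonant $(\omega,\nu)$, independent of $D,\sigma,\Gamma,\xi_\eps$, for which
\[
\lim_{\eps\to0}\ \sup_\theta\|p_\eps(\theta)\|_{L^2(\mu_{\eps,\theta})}=0
\qquad\mbox{and}\qquad
\lim_{\eps\to0}\ \eps\,\tdep(\eps)=0\,.
\]
\end{stat}

By Theorem \ref{dyn} (i), the second limit is approached more slowly than any power of $\eps$.

\subsection{Relation to physical rings}

Equations (\ref{orbit}), (\ref{spin}) are equations (28)--(30) of \cite{H20}, written in Floquet coordinates for the stable linear orbit and for the spin on the closed orbit. The numbers $\omega_j/2\pi$ are the orbital tunes and $\nu/2\pi$ is the spin tune. The spin motion is not linearized. An ideal flat ring, with $C$ parallel to $e_3$, is exceptional.

Our results concern $\eps\to0$ at fixed $C$. At a given $\eps$, resonances of high order may be far too weak to matter, so there is no conflict with the practical success of (\ref{DK}) evaluated to low order. What fails is the interpretation of such values as approximations to a finite integral which governs the limit of weak damping.

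Theorem \ref{gen} is a statement about Baire category, and its proof uses orbital tunes which are very close to rational ones. We do not know whether its conclusion holds for Lebesgue almost all tunes. For those we have Theorems \ref{div} and \ref{dyn}.

\section{Preliminaries on the one-turn map}

For $v\in\C^3$ let $[v]$ be the matrix of $u\mapsto v\times u$. The dot product is extended bilinearly. We put $e_0=e_3$ and $e_\pm=(e_1\mp ie_2)/\sqrt2$, so that $[e_3]e_\alpha=i\alpha e_\alpha$ and $e_\alpha\cdot e_\beta=\delta_{\alpha,-\beta}$ for $\alpha,\beta\in\{0,\pm1\}$.

We also admit complex couplings, which take values in $\C^3$. By the Dyson series, $R(z;C)\in SO(3,\C)$ is entire in $z,\bar z$ and $C$, and
\begin{equation}\label{scale}
R(tz;C)=R(z;tC)\,,\qquad t\in\R\,.
\end{equation}

Let $\varphi$ be smooth, supported in a subinterval of $(0,1)$, with $\int\varphi=1$. For a real-linear map $L$, the periodic extension of
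\[
C(\theta)=\varphi(\theta)\,e^{\theta\nu[e_3]}\,L\,T_{-\theta}\,,\qquad0\leq\theta\leq1\,,
\]
is called a {\em kick}. Passing to the frame which rotates with $e^{\theta\nu[e_3]}$, one sees that a sum of $j$ kicks with successive disjoint supports has
\begin{equation}\label{kicks}
R(z)=e^{\nu[e_3]}\,e^{[L_jz]}\cdots e^{[L_1z]}\,.
\end{equation}
In particular, with $x={\rm Re}\,z_1$, four kicks produce couplings $C_\pm$ with
\begin{equation}\label{Cpm}
R(z;C_\pm)=e^{\nu[e_3]}e^{x[e_1]}e^{\pm x[e_2]}e^{-x[e_1]}e^{\mp x[e_2]}
=e^{(\nu\pm x^2)[e_3]}+O(|z|^3)\,.
\end{equation}

We will use the Birkhoff normal form of finite order.

\begin{stat}{Lemma}\label{nf}
Let $N\geq2$. Assume that $e^{il\cdot\omega}\neq1$ for $0<|l|\leq N$ and $e^{il\cdot\omega}\neq e^{i\nu}$ for $|l|\leq N$. Then there are $B=e^{[Y_1]}\cdots e^{[Y_N]}$ and a polynomial
\[
\nu_N(z;C)=\nu+Q(z;C)+O(|z|^4)
\]
in $|z_1|^2,\dots,|z_d|^2$ such that
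\begin{equation}\label{nfe}
\widehat R(z):=B(Tz)^{-1}R(z)B(z)=e^{\nu_N(z)[e_3]}+O(|z|^{N+1})\,.
\end{equation}
$Y_j$ is a homogeneous polynomial of degree $j$ in $(z,\bar z)$ and also in $C$, and $Q$ is quadratic in each. Both $Y_j$ and $\nu_N$ are real for real $C$. Their coefficients are polynomials in the Taylor coefficients of $R$ of order at most $N$.
\end{stat}

\begin{pf}
Suppose that after $j-1$ steps the transformed map is $e^{\nu_{j-1}[e_3]}(1+[X]+O(|z|^{j+1}))$, with $X$ homogeneous of degree $j$. Conjugation with $e^{[Y]}$, $Y$ of degree $j$, replaces $X$ by
\[
X(z)+Y(z)-e^{-\nu[e_3]}Y(Tz)\,.
\]
The map acting on $Y$ multiplies the monomial $z^a\bar z^{a'}e_\alpha$ by $1-e^{i((a-a')\cdot\omega-\alpha\nu)}$. This factor vanishes only for $a=a'$ and $\alpha=0$. We choose $Y_j$ to cancel all other monomials of $X$ and add the remaining ones to $\nu_{j-1}$. The stated properties follow by induction.
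\end{pf}

By (\ref{Cpm}),
\begin{equation}\label{twist}
Q(z;C_\pm)=\pm\tfrac12|z_1|^2\,.
\end{equation}

The next result is the two-constants theorem of pluripotential theory, see \cite[Section 4.5]{Klimek}. It applies because a subset of $\R^n$ of positive measure is not pluripolar in $\C^n$.

\begin{stat}{Proposition}\label{two}
Let $\mathcal D\subset\C^n$ be bounded, open and connected. Let $E\subset\mathcal D\cap\R^n$ be compact with positive $n$-dimensional Lebesgue measure, and let $E'\subset\mathcal D$ be compact. There is a $\vartheta>0$ such that every holomorphic $f$ with $|f|\leq1$ on $\mathcal D$ satisfies
\[
\sup_{E'}|f|\leq\big(\sup_E|f|\big)^{\vartheta}\,.
\]
\end{stat}

\begin{pf}[ (of Lemma \ref{gauss})]
For fixed $m$,
\[
T_{-m}Z_m=\Big(1+\eps\int_0^md\theta\,T_{-\theta}D(\theta)T_\theta+O(\eps^2)\Big)Z_0+Z'\,.
\]
Here $Z'$ is a centered Gaussian independent of $Z_0$, and its covariance is $\eps$ times (\ref{gram}), up to $O(\eps^2)$. Divide the two integrals by $m$ and let $m\to\infty$. By non-resonance they converge to averages over all phase rotations. The symmetric parts of the limits are block diagonal, with scalar blocks $\frac12\int_0^1{\rm tr}D_{jj}<0$ and $\frac12\int_0^1|\sigma_j|^2>0$, respectively.

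We fix $m$ large. Then (\ref{gram}) is positive definite, and the linear part of the $m$-turn map has norm at most $1-c\eps$. So the periodic law exists, is unique and Gaussian, and has bounded covariance. A limit point of $\Sigma_{\eps,0}$ commutes with $T$. Hence it is block diagonal with scalar blocks $s_j$, and it is also the limit of $\Sigma_{\eps,\theta}=T_\theta\Sigma_{\eps,0}T_{-\theta}+O(\eps)$. Periodicity of the second moment of the $j$-th mode gives $2s_j\int_0^1{\rm tr}D_{jj}+\int_0^1|\sigma_j|^2=0$. By (\ref{damp}), $s_j=1$.
\end{pf}

\section{Divergence of the spin diffusion integral}

This section contains the proof of Theorem \ref{div}. We start with its last assertion. Let $n$ have a finite integral in (\ref{IDK}). Since $n(z)=R_\theta(z)^{-1}n(\theta,T_\theta z)$, the derivative of $n$ along $T_{-\theta}\sigma(\theta)$ is in $L^2_{\rm loc}$ for almost every $\theta\in[0,m]$. These directions span $\R^{2d}$ by Lemma \ref{gauss}. Thus $n\in H^1_{\rm loc}$ and $C$ is exceptional.

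Let $\mathcal P$ be the space of sums of seven kicks with fixed successive supports and arbitrary real $L_1,\dots,L_7$. We realize $C_\pm$ by the last four kicks. It suffices to show that the exceptional couplings form a null set in
\[
\mathcal V=\mathcal P+\R\,C_0\,.
\]
Indeed, they form a cone by (\ref{scale}), so they are then also a null set in $C_0+\mathcal P$. Moreover, the couplings which admit an invariant spin field on $\{|z|<1/j\}$ with $\int|\nabla n|^2\leq j$ form a closed set, by Rellich's theorem. These sets then have empty interior, and their union is meagre.

For a unit vector $\rho\in(0,\infty)^d$ we use the coordinates $z_j=t\rho_je^{i\phi_j}$, $\phi\in\T^d$. Let $\mathcal E_j$ be the set of pairs $(C,\rho)$ for which there is a real unit vector field $u(t,\phi)$ with
\begin{equation}\label{ray}
\begin{gathered}
u(t,\phi+\omega)=R(t\rho e^{i\phi};C)\,u(t,\phi)\,,\\
\int_0^{1/j}dt\,t^{2d-1}\big(\|\partial_tu\|^2+\|\nabla_\phi u\|^2\big)\leq j\,.
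\end{gathered}
\end{equation}
In this section $\|\cdot\|$ is the norm of $L^2(\T^d;\C^3)$ with normalized measure. Note that $t\mapsto u(t,\cdot)$ is continuous in this norm, so the first equation holds for every $t\in(0,1/j)$. The sets $\mathcal E_j$ are closed, again by Rellich's theorem. If $C$ is exceptional, then $(C,\rho)\in\bigcup_j\mathcal E_j$ for almost every $\rho$.

Suppose that the exceptional couplings have positive measure in $\mathcal V$. By Fubini's theorem there are $\rho$, $j$ and a compact set $E\subset\mathcal V$ of positive measure such that (\ref{ray}) can be solved for all $C\in E$. We fix these and write $Q(C)=Q(\rho;C)$. By (\ref{twist}), $Q$ takes both signs on $\mathcal V$. After shrinking $E$, it has one strict sign on $E$. We assume $Q>0$ there. In the other case one replaces $Q$, $C_+$ and $\nu+r^2$ below by $-Q$, $C_-$ and $\nu-r^2$.

We will compare $E$ with a special family of complex couplings. For $a,s\in\C$, let $C(a,s)$ be $C_+$ plus the three kicks
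\[
L_1z=-az_1e_3\,,\qquad L_2z=sz_1e_1\,,\qquad L_3z=az_1e_3\,.
\]
By (\ref{kicks}),
\begin{equation}\label{family}
R(z;C(a,s))=R(z;C_+)\,e^{s[X_a(z)]}\,,\quad
X_a(z)=z_1\big(\cos(az_1)e_1+\sin(az_1)e_2\big)\,.
\end{equation}
In particular $Q(C(a,0))=Q(C_+)>0$. Hence ${\rm Re}\,Q>0$ on
\[
E'=\{C(a,s):\ |a|\leq1,\ |s|\leq s_0\}
\]
for some $s_0>0$. The form $Q$ has rank at least two, so the complex quadric $\{Q=1\}$ is connected. The set $\{{\rm Re}\,Q>0\}$ in the complexification of $\mathcal V$ consists of the multiples of this quadric by numbers $y\neq0$ with $|\arg y|<\pi/4$. It is therefore connected as well. We fix a connected open set $\mathcal D$ which contains $E\cup E'$ and is relatively compact in $\{{\rm Re}\,Q>0\}$.

Next we select the resonances. With $b=2\kappa+3$, there is a sequence of integers $k\to\infty$ and of numbers $r=r_k\downarrow0$ such that
\begin{equation}\label{res}
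e^{ik\omega_1}=e^{i(\nu+r^2)}\,,\qquad k\leq r^{-b}\,.
\end{equation}
To see this, let $\delta$ be small. Dirichlet's theorem gives a positive integer $q=O(\delta^{-1})$ with ${\rm dist}(q\omega_1,2\pi\Z)\leq\delta$. By (\ref{dio}) this distance is at least $c\delta^\kappa$. So some positive multiple $k=O(\delta^{-\kappa-1})$ of $q$ has $k\omega_1-\nu\in[\delta,2\delta]$ modulo $2\pi$. This gives (\ref{res}), and $k\to\infty$ as $\delta\to0$.

We put $M=2b\kappa+1$ and apply Lemma \ref{nf} with a fixed integer
\begin{equation}\label{N}
N\geq8M+(2d+2)(d+1+\kappa)\,.
\end{equation}
All estimates below hold for large $k$ in the sequence, uniformly in $C\in\mathcal D$. We evaluate $B$, $\widehat R$ and $\nu_N$ at $z=t\rho e^{i\phi}$ and continue them analytically in $t$. On $L^2(\T^d;\C^3)$ let
\[
(\widehat Uv)(\phi)=\widehat R(\phi)^{-1}v(\phi+\omega)\,,\qquad
(U_0v)(\phi)=e^{-\nu_N[e_3]}v(\phi+\omega)\,.
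\]
The mode $e^{il\cdot\phi}e_\alpha$ is an eigenvector of $U_0$ with eigenvalue $e^{i(l\cdot\omega-\alpha\nu_N)}$. Both operators preserve the bilinear form $(u,v)=(2\pi)^{-d}\int d\phi\,u\cdot v$. Hence
\[
A=\widehat U-\widehat U^{-1}\,,\qquad A_0=U_0-U_0^{-1}
\]
are antisymmetric with respect to it.

Since $\nu_N=\nu+t^2Q(C)+O(t^4)$, the equation $\nu_N=\nu+r^2$ has a solution
\[
t_1(C)=r\,Q(C)^{-1/2}\big(1+O(r^2)\big)\,,
\]
which is holomorphic in $C\in\mathcal D$ and real for real $C$. We work on the disc $|t-t_1(C)|<r^M$. There
\begin{equation}\label{disc}
\nu_N-\nu-r^2=2r\,Q(C)^{1/2}\,(t-t_1)\,\big(1+o(1)\big)\,,\qquad|\partial_t\nu_N|\geq cr\,.
\end{equation}
The three modes
\[
f_\alpha=e^{i\alpha k\phi_1}e_\alpha\,,\qquad\alpha=0,\pm1\,,
\]
are almost fixed by $U_0$, and $(f_\alpha,f_\beta)=\delta_{\alpha,-\beta}$. Let $\Pi$ project on all other modes with $|l|\leq k^2+k$. It is symmetric for $(\cdot,\cdot)$. The following lemma decouples the resonant modes and defines the strength of the resonance.

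\begin{stat}{Lemma}\label{dress}
There are unique $g_\alpha\in f_\alpha+{\rm Ran}\,\Pi$ with $\Pi Ag_\alpha=0$. They are holomorphic in $(t,C)$, and $\|g_\alpha-f_\alpha\|\leq2r^{3M}$. With $\Delta=(Ag_-,g_+)$ and $w=(Ag_-,g_0)$ one has
\begin{equation}\label{quasi}
Ag_-=\Delta f_-+wf_0+h\,,\qquad\|h\|\leq r^{k^2/2}\,.
\end{equation}
The function $\Delta(\cdot,C)$ has exactly one zero $t(C)$ in the disc. It is holomorphic in $C$ and real for real $C$, and $\partial_tw/\partial_t\Delta=o(1)$ there. The holomorphic function
\[
w_k(C)=w(t(C),C)
\]
satisfies $|w_k|\leq1$ on $\mathcal D$.
\end{stat}

\begin{pf}
The eigenvalues of $A_0$ are $2i\sin(l\cdot\omega-\alpha\nu_N)$. By (\ref{res}) and (\ref{disc}) they equal $2i\sin(l'\cdot\omega)+O(r^{M+1})$, where $l'=l-\alpha(k,0,\dots,0)$. On ${\rm Ran}\,\Pi$ we have $0<|l'|\leq k^2+2k$, and so
\[
2|\sin(l'\cdot\omega)|=|e^{2il'\cdot\omega}-1|\geq c\,r^{2b\kappa}\,.
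\]
These eigenvalues therefore have modulus at least $r^M$.

Let $F=A-A_0$ and expand it in powers of $t$. By (\ref{nfe}) only powers $j>N$ occur. The $j$-th coefficient consists of translations and of multiplications by trigonometric polynomials of degree at most $j$. These are bounded uniformly in $j$, by Cauchy's estimate on $|t|=1$. Let $\|\cdot\|_*$ be the $\ell^2$-norm of the Fourier coefficients multiplied by the weight $r^{-\max(|l|-k,0)/2}$. A shift of $l$ by at most $j$ changes the weight by at most a factor $r^{-j/2}$. Since $|t|=O(r)$, the operator norm of $F$ for either $\|\cdot\|$ or $\|\cdot\|_*$ is at most
\[
{\rm const}\sum_{j>N}(2j+1)^d\,|t|^j\,r^{-j/2}=O\big(r^{(N+1)/2}\big)\leq r^{4M}\,.
\]
By the Neumann series, $\Pi A\Pi$ is invertible on ${\rm Ran}\,\Pi$, with inverse bounded by $2r^{-M}$ in both norms. Thus
\[
g_\alpha=f_\alpha-(\Pi A\Pi)^{-1}\Pi Ff_\alpha\,,\qquad\|g_\alpha-f_\alpha\|_*\leq2r^{3M}\,.
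\]

Because $\Pi Ag_-=0$, we have $(Ag_-,f_\beta)=(Ag_-,g_\beta)$. So the coefficients of $f_-$ and $f_0$ in $Ag_-$ are $\Delta$ and $w$. The coefficient of $f_+$ is $(Ag_-,g_-)$, which vanishes by antisymmetry. The rest $h$ is the part of $Fg_-$ with $|l|>k^2+k$, and $\|h\|\leq r^{k^2/2}\|Fg_-\|_*$. This proves (\ref{quasi}).

The same identity gives
\[
\Delta=2i\sin(\nu_N-\nu-r^2)+O(r^{4M})\,,\qquad w=O(r^{4M})\,.
\]
By (\ref{disc}) and Rouch\'e's theorem, $\Delta$ has exactly one zero in the disc. It is simple and lies within $r^{2M}$ of $t_1$. At this zero, Cauchy's estimate gives $|\partial_t\Delta|\geq cr$ and $\partial_tw=O(r^{3M})$. For real $(t,C)$ the operator $A$ is real, so $\overline{g_-}=g_+$ and $\overline\Delta=(Ag_+,g_-)=-\Delta$. By reflection and uniqueness, $t(C)$ is real for real $C$.
\end{pf}

We show next that a solution of (\ref{ray}) cannot turn over at the resonance. This forces the strength to be extremely small.

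\begin{stat}{Lemma}\label{upper}
$|w_k|\leq2r^{k^2/2}$ on $E$.
\end{stat}

\begin{pf}
Let $C\in E$ and $t_*=t(C)$. Let $u$ solve (\ref{ray}) and put $v=B^{-1}u$. Then $\|v(t)\|=1$ and $\widehat Uv(t)=v(t)$. In particular $Av(t_*)=0$, and (\ref{quasi}) yields
\[
0=\big(Ag_-,v(t_*)\big)=w_k(C)\,\big(f_0,v(t_*)\big)+\big(h,v(t_*)\big)\,.
\]
It remains to prove that $|(f_0,v(t_*))|\geq\frac12$.

Let $J=[t_*,t_*+r^{2d+2}]$ and $K=r^{-2d-2}$. By (\ref{ray}),
\[
\int_Jdt\,\big(\|\partial_tv\|^2+\|\nabla_\phi v\|^2\big)=O(r^{1-2d})\leq r^{-2d}\,.
\]
Hence $\|v(t)-v(t_*)\|\leq r$ on $J$. Also $\|\nabla_\phi v(t)\|^2\leq2r^{-4d-2}$ on at least half of $J$. For such $t$, the modes of $v(t)$ with $|l|>K$ have total norm $O(r)$.

On $J$ we have $\partial_t\nu_N\geq cr$ and $\nu_N=\nu+o(1)$. So the set of $t\in J$ for which $|e^{il\cdot\omega}-e^{i\nu_N}|\leq r^N$ for some $|l|\leq K$ has measure $O(K^dr^{N-1})$. By (\ref{N}) this is $o(|J|)$. We pick $t$ outside this set and in the half of $J$ found above. By (\ref{dio}) and (\ref{N}), also $|e^{il\cdot\omega}-1|\geq r^N$ for $0<|l|\leq K$. Thus $|U_0-1|\geq r^N$ on every mode with $|l|\leq K$ except $f_0$. But
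\[
\|(U_0-1)v(t)\|=\|(U_0-\widehat U)v(t)\|=O(r^{N+1})\,,
\]
so these modes have total norm $O(r)$ as well. Since $\|v(t)\|=1$, we obtain $|(f_0,v(t))|=1-O(r)$. The same then holds at $t_*$.
\end{pf}

On $E'$ the strength is much larger.

\begin{stat}{Lemma}\label{lower}
$\sup_{E'}|w_k|\geq s_0\,r^{(b+2)k}$.
\end{stat}

\begin{pf}
Derivatives of $g_\alpha$ with respect to any parameter lie in ${\rm Ran}\,\Pi$. Since $\Pi Ag_\beta=0$, it follows that
\[
\partial w=\big((\partial A)g_-,g_0\big)\,,\qquad\partial\Delta=\big((\partial A)g_-,g_+\big)\,.
\]
Let a dot denote $\partial_s$ at $s=0$ along the family $C(a,s)$, at fixed $t$. Differentiating $\Delta(t(C),C)=0$ we find
\begin{equation}\label{FH}
\frac{d}{ds}\,w_k(C(a,s))\Big|_{s=0}=\big(\dot Ag_-,\,g_0-\beta g_+\big)\,,\qquad
\beta=\frac{\partial_tw}{\partial_t\Delta}=o(1)\,.
\end{equation}
At $s=0$ the one-turn map (\ref{family}) does not depend on $a$. Neither do $B$, $\widehat U$, $g_\alpha$, $\beta$ and $t=t(C_+)$. So the right hand side of (\ref{FH}) depends on $a$ only through $\dot A$.

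We extract the coefficient of $a^{k-1}$. The Taylor coefficients of $X_a$ of order at most $N$ in $z$ have degree less than $N$ in $a$. By Lemma \ref{nf}, $\dot B$ is then a polynomial in $a$ of degree less than $N$, and it does not contribute. The coefficient of $a^{k-1}$ in $X_a$ is
\[
X=x\,e^{ik\phi_1}e\,,\qquad|x|=\frac{(t\rho_1)^k}{(k-1)!}\,,\qquad e\in\{e_1,e_2\}\,.
\]
With $X'=B^{-1}X$, the corresponding variation of $\widehat R$ is $\widehat R\,[X']$, and that of $A$ is
\[
-[X']\,\widehat U-\widehat U^{-1}[X']\,.
\]
Now $B=1+O(r)$, $g_\alpha=f_\alpha+o(1)$ and $\widehat Uf_\alpha=f_\alpha+o(1)$. The coefficient of $a^{k-1}$ in (\ref{FH}) is therefore
\[
-2\big([X]f_-,f_0\big)+o(|x|)=-2x\,(e\times e_-)\cdot e_3+o(|x|)\,.
\]
Its modulus is $(\sqrt2+o(1))|x|$, and $|x|\geq(cr/k)^k\geq r^{(b+2)k}$ by (\ref{res}). Cauchy's estimate on $|a|\leq1$, $|s|\leq s_0$ gives the claim.
\end{pf}

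Proposition \ref{two} and Lemmas \ref{dress}--\ref{lower} imply
\[
s_0\,r^{(b+2)k}\leq\big(2r^{k^2/2}\big)^\vartheta\,,
\]
with $\vartheta>0$ independent of $k$. This is false for large $k$, and Theorem \ref{div} follows.

\section{Absence of eigenfields for generic rings}

The argument of Section 4 is confined to small amplitudes. For Theorem \ref{gen} we need a statement on all of phase space.

\begin{stat}{Proposition}\label{noeig}
For a residual set of rings, $U$ has no eigenvector in $H^1(\mu)$.
\end{stat}

For an integer $\Lambda$, let $\mathcal F_\Lambda$ be the set of rings for which $U$ has an eigenvector with $\|u\|=1$ and $\|\nabla u\|\leq\Lambda$ in $L^2(\mu)$. This set is closed, because such $u$ form a compact set and $U$ depends strongly continuously on the ring. We have to show that its complement is dense.

We lift $R_\theta(z)$, continuously in $\theta$ and starting from $1$, to the group $SU(2)$ of unit quaternions. We identify $\R^3$ with the imaginary quaternions. For $|a|=1$, the quaternion $G=e^{\psi a}=\cos\psi+a\sin\psi$ is the rotation by $2\psi$ about $a$. If $G\neq\pm1$, its fixed vectors in $\C^3$ are the multiples of ${\rm Im}\,G$.

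The first step is to show that, for periodic orbits, the values $\pm1$ are typically avoided.

\begin{stat}{Lemma}\label{avoid}
Let $T$ have finite order $q$, let $\nu\in\R$, and let $G(z)\in SU(2)$ be the spin rotation over $q$ turns. For a dense set of $C\in\mathcal C$ the following holds. For almost every unit vector $\zeta\in\C^d$,
\[
G(y\zeta)\neq\pm1\qquad\mbox{for all }y\in\C\setminus\{0\}\,.
\]
\end{stat}

\begin{pf}
Fix $C$. Choose smooth cutoffs $\chi_1,\chi_2,\chi_3$ whose supports are disjoint intervals in $(0,1)$, with $\chi_i=1$ on a subinterval. In each subinterval place $3q$ kicks. We add to $C$ these kicks and the terms $\lambda_i\chi_iC$. The parameters belonging to $\chi_i$ form a finite-dimensional real vector space $S_i$. Let $S=S_1\times S_2\times S_3$.

Fix $z$ with all components non-zero. The points $T^jz$, $0\leq j<q$, are distinct and non-zero. The spin rotations across ${\rm supp}\,\chi_i$ in the $q$ turns define an analytic map $X_i:S_i\to SU(2)^q$. We claim that it is a submersion somewhere. For $\lambda_i=-1$ it is, up to fixed left and right factors, a product of $3q$ exponentials of elements $(LT^jz)_{0\leq j<q}$ of the Lie algebra $(\R^3,\times)^q$. Iterated brackets of such elements give $(f(T^jz)\,e)_j$ for every $e\in\R^3$ and every product $f$ of real linear forms. Polynomials without constant term take arbitrary values at distinct non-zero points. So these elements generate the whole Lie algebra.

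The claim now follows by Krener's argument \cite{Krener}. Suppose that a product of $j<3q$ of the one-parameter subgroups parametrizes a piece of a $j$-dimensional submanifold. The generating right-invariant vector fields cannot all be tangent to it, since their brackets would be tangent too. One more factor therefore raises the rank to $j+1$ at some point.

The critical set of $X_i$ is thus a proper analytic subset of $S_i$. Each component of $X_i$ occurs exactly once as a factor of $G(z)$. Hence $S\ni s\mapsto G(z)$ is a submersion unless all three $X_i$ are critical, and this happens only in codimension at least three. As $\dim SU(2)=3$, the set $\{s:G(z)=\pm1\}$ has codimension at least three.

Now fix $\zeta$ with all components non-zero. The real analytic set
\[
\big\{(y,s)\in(\C\setminus\{0\})\times S:\ G(y\zeta)=\pm1\big\}
\]
is a countable union of submanifolds. Its fibres over $y$ have dimension at most $\dim S-3$, so its dimension is at most $\dim S-1$. Its projection to $S$ is a null set. By Fubini's theorem almost every $s\in S$ has the required property, and we may take $s$ arbitrarily small.
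\end{pf}

Let a ring be given. By an arbitrarily small change we arrange that $T$ has finite order $q$, that the hypothesis of Lemma \ref{nf} holds at order two, and that $e^{iq\nu}\neq1$. By (\ref{twist}), $Q(z;C+sC_+)$ is a polynomial in $s$ with leading term $\frac12|z_1|^2s^2$. So we can also arrange that $Q(\cdot\,;C)\not\equiv0$, which is an open condition on $C$. Finally we arrange the conclusion of Lemma \ref{avoid}. It suffices to approximate the resulting ring $(\omega,\nu,C)$ by rings outside $\mathcal F_\Lambda$.

Let $H(z)$ be its $q$-turn spin rotation. Where $H\neq\pm1$ we write
\[
H(z)=e^{\psi(z)a(z)}\,,\qquad0<\psi<\pi\,,\quad|a|=1\,.
\]
If $H\neq\pm1$ on the whole circle $\{e^{is}z\}$, we define
\[
\Psi(z)=\frac1{2\pi}\int_0^{2\pi}ds\,\psi(e^{is}z)\,.
\]
Let $\mathcal O$ be the open set of those $z\neq0$ at which $\Psi$ is defined and has a non-zero radial derivative. It has full measure. Indeed, $H(0)\neq\pm1$, so by Lemma \ref{avoid} the function $t\mapsto\Psi(t\zeta)$ is analytic on $\R$ for almost every $\zeta$. By Lemma \ref{nf},
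\[
\Psi(t\zeta)=\psi(0)\pm\tfrac12\,q\,t^2Q(\zeta;C)+O(t^3)\,,
\]
and this is not constant for almost every $\zeta$.

For the rest of this section $N$ is a large multiple of $q$, and $h=2\pi/N$. Let
\[
\omega^{(N)}=\omega+\frac hq\,(1,\dots,1)\,.
\]
The $q$-th power of the new orbital map is multiplication by $e^{ih}$, which has order $N$. The order of the map itself is therefore a multiple of $N$, hence of $q$, and so it equals $qN$. We apply Lemma \ref{avoid} to this map and choose couplings $C_N\to C$ with its property and with $\sup_\theta|C_N-C|\leq h$.

Let $H_N$ and $G_N$ be the spin rotations of $(\omega^{(N)},\nu,C_N)$ over $q$ and $qN$ turns. Then $H_N=H+O(h)$ on compact sets, together with all derivatives, and
\[
G_N(z)=H_N(e^{i(N-1)h}z)\cdots H_N(e^{ih}z)\,H_N(z)\,.
\]
The factors vary slowly, and we evaluate the product by a discrete adiabatic theorem \cite{Kato,DKS}. As in the local adiabatic theorem of \cite{TS}, the eigenvalues have to be separated only along the orbits which are followed, and the off-diagonal term is removed by solving a commutator equation there.

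\begin{stat}{Lemma}\label{adia}
Let $K\subset\mathcal O$ be a closed ball. For large $N$ there are continuous functions $\Theta_N$ on $K$ such that, uniformly on $K$,
\[
G_N(z)=e^{\Theta_N(z)a(z)}+O(h)\,,\qquad\Theta_N(z)=N\Psi(z)+O(1)\,.
\]
\end{stat}

\begin{pf}
We write
\[
H_N(e^{is}z)=V(s)\,e^{\psi_N(s)e_3}\,V(s)^{-1}\,,\qquad\psi_N(s)=\psi(e^{is}z)+O(h)\,.
\]
The frame $V\in SU(2)$ can be chosen smooth in $(s,z)$ and $2\pi$-periodic in $s$, with derivatives bounded uniformly in $N$. For $H$ this is possible because principal circle bundles over $K\times\T$ are trivial. A rotation of size $O(h)$ then adapts the frame to $H_N$.

Let $X=-V^{-1}\partial_sV$ and $\widetilde V=Ve^{hY}$, with $Y(s)$ orthogonal to $e_3$. Then
\[
\widetilde V(s+h)^{-1}H_N(e^{is}z)\widetilde V(s)
=\Big(1+h\big(X-Y+e^{\psi_Ne_3}Ye^{-\psi_Ne_3}\big)\Big)e^{\psi_Ne_3}+O(h^2)\,.
\]
The map $Y\mapsto Y-e^{\psi_Ne_3}Ye^{-\psi_Ne_3}$ is the identity minus a plane rotation by $2\psi_N$. It has a bounded inverse, since $\psi_N$ stays away from $0$ and $\pi$. We choose $Y$ so that the inner bracket reduces to $X_3e_3$. The right hand side becomes $e^{(\psi_N+hX_3)e_3}+O(h^2)$. Multiplying over $s=0,h,\dots,(N-1)h$ gives
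\[
\widetilde V(0)^{-1}G_N\widetilde V(0)=e^{\Theta_Ne_3}+O(h)\,,\qquad
\Theta_N=\sum_{j=0}^{N-1}(\psi_N+hX_3)(jh)\,.
\]
The sum equals $N\Psi+O(1)$, and $\widetilde V(0)e_3\widetilde V(0)^{-1}=a(z)+O(h)$.
\end{pf}

\begin{pf}[ (of Proposition \ref{noeig})]
Suppose that $(\omega^{(N)},\nu,C_N)\in\mathcal F_\Lambda$ for infinitely many $N$, with eigenvectors $u_N$ and eigenvalues $\lambda_N$. After $qN$ turns every orbit closes. So, almost everywhere, the rotation $G_N(z)^{-1}$ multiplies $u_N(z)$ by $\lambda_N^{qN}$. If $\lambda_N^{qN}\neq1$, then $u_N$ vanishes outside a level set of $({\rm Re}\,G_N)^2$. This function is analytic, and by Lemma \ref{adia} it is not constant for large $N$. Its level sets are null sets. Therefore $\lambda_N^{qN}=1$, and
\begin{equation}\label{par}
u_N\times{\rm Im}\,G_N=0\,.
\end{equation}

On almost every ray $\{t\zeta:t>0\}$ the field $u_N$ is locally absolutely continuous, (\ref{par}) holds everywhere, and ${\rm Im}\,G_N$ has no zero. The last property is the one provided by Lemma \ref{avoid}.

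Let $K'$ be a closed box in polar coordinates contained in a ball $K\subset\mathcal O$. Since $|\partial_t\Psi|\geq c$ on $K'$, we can cut its radial interval into intervals $J$ of length $O(h)$, on each of which $\Theta_N$ varies by at least $2\pi$ for every $\zeta$. Consider such a $J$ on one of the rays above. It contains points $t_\pm$ with $\sin\Theta_N=\pm1$, and there ${\rm Im}\,G_N=\pm a+O(h)$. In between lies a point $t_0$ at which $a\cdot{\rm Im}\,G_N=0$. Since ${\rm Im}\,G_N\neq0$, (\ref{par}) gives
\[
u_N(t_0)\cdot a(t_0)=0\,,\qquad|u_N(t_+)\cdot a(t_0)|\geq\tfrac12|u_N(t_+)|\,.
\]
It follows that $|u_N(t_+)|\leq2|u_N(t_+)-u_N(t_0)|$. Hence $\sup_J|u_N|\leq3\int_J|\partial_tu_N|$, and
\[
\int_Jdt\,|u_N|^2\leq9|J|^2\int_Jdt\,|\partial_tu_N|^2\,.
\]
We sum over $J$ and integrate over $\zeta$. The result is $\|u_N\|_{L^2(K')}=O(h)$.

A subsequence of $u_N$ converges in $L^2(\mu)$ to a vector of norm one. We have just seen that the limit vanishes on $\mathcal O$, which has full measure. This contradiction shows that $(\omega^{(N)},\nu,C_N)\notin\mathcal F_\Lambda$ for large $N$. Thus every $\mathcal F_\Lambda$ is nowhere dense.
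\end{pf}

\section{The limit of weak damping}

We now prove Theorems \ref{dyn} and \ref{gen}. Throughout, $\omega$ is non-resonant.

We split $Z_\theta=\overline Z_\theta+Z'_\theta$, where $\overline Z$ solves (\ref{orbit}) without noise and $\overline Z_0=Z_0$. The process $Z'$ is centered and independent of $Z_0$. On bounded time intervals, $\overline Z_\theta=T_\theta Z_0+O(\eps|Z_0|)$ and $\E\sup|Z'_\theta|^2=O(\eps)$. Since the precession vector is affine, $\mathcal R_\theta$ has bounded first and second derivatives as a function of the path, in the supremum norm. We expand to second order in $Z'$ and note that the linear term has mean zero. This gives
\begin{equation}\label{PU}
|(P_\eps u)(z)-(Uu)(z)|\leq{\rm const}\;\eps\,(1+|z|)\,\|u\|_{C^2}\,.
\end{equation}
Together with $\Sigma_{\eps,0}\to1$, it follows that $P_\eps\to U$ strongly on $L^2(\mu)$.

\begin{stat}{Lemma}\label{compact}
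Let $\eps\to0$ along a sequence, let $u_\eps$ be bounded in $L^2(\mu)$, and let $|\lambda_\eps|=1$. Assume that
\[
\|P_\eps u_\eps-\lambda_\eps u_\eps\|=O(\eps)\qquad\mbox{or}\qquad
\|P_\eps^*u_\eps-\bar\lambda_\eps u_\eps\|=O(\eps)\,.
\]
Then a subsequence of $u_\eps$ converges in norm to some $u\in H^1(\mu)$, and $Uu=\lambda u$ for a limit point $\lambda$ of $\lambda_\eps$.
\end{stat}

\begin{pf}
We drop the index $\eps$. Since $P$ is a contraction, either assumption implies ${\rm Re}\,\langle\lambda^ju,P^ju\rangle=\|u\|^2+O(\eps)$ for each fixed $j$. Consequently
\begin{equation}\label{loss}
\|P^ju-\lambda^ju\|^2+\big(\|u\|^2-\|P^ju\|^2\big)=O(\eps)\,,
\end{equation}
and both terms on the left are non-negative.

Let $m$ be as in Lemma \ref{gauss}, let $Z_0$ have law $\mu_{\eps,0}$, and put $(Ku)(z)=\E[u(Z_m)\,|\,Z_0=z]$. Let $\overline{\mathcal R}_m$ be the spin rotation along $\overline Z$. It is a function of $Z_0$, and $|\mathcal R_m-\overline{\mathcal R}_m|\leq{\rm const}\,\sup|Z'_\theta|$. A conditional expectation minimizes the mean square error, so
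\begin{align*}
\|u\|^2-\|Ku\|^2&=\E\big|u(Z_m)-(Ku)(Z_0)\big|^2\\
&\leq\E\big|u(Z_m)-\overline{\mathcal R}_m(P^mu)(Z_0)\big|^2\\
&\leq2\,\E\big|\mathcal R_m^{-1}u(Z_m)-(P^mu)(Z_0)\big|^2+O(\eps)\\
&=2\big(\|u\|^2-\|P^mu\|^2\big)+O(\eps)\ =\ O(\eps)\,.
\end{align*}

By (\ref{gram}), the conditional covariance of $Z_m$ given $Z_0$ is at least $c\eps$. In the normalized coordinates, $Z_0$ and $Z_m$ are thus jointly Gaussian with standard marginals, and their correlation matrix has norm at most $(1-c\eps)^{1/2}$. The operator $K$ is the second quantization of this matrix \cite[Chapter 4]{Janson}. It preserves the span of the Hermite polynomials of degree $j$ and has norm at most $(1-c\eps)^{j/2}$ there. For the components $u^{(j)}$ of $u$ in these spaces we obtain
\[
\sum_j\min(j,\eps^{-1})\,\|u^{(j)}\|^2\leq\frac{\rm const}{\eps}\sum_j\big(1-(1-c\eps)^j\big)\|u^{(j)}\|^2=O(1)\,.
\]
Hence the sequence is precompact. By Fatou's lemma each limit point satisfies $\|\nabla u\|^2=\sum_jj\|u^{(j)}\|^2<\infty$. The eigenvalue equation follows from (\ref{loss}) with $j=1$ and from the strong convergence of $P_\eps$.
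\end{pf}

\begin{pf}[ (of Theorem \ref{dyn})]
For (i) we may assume $\delta<1$. We apply Lemma \ref{nf} and put
\[
u(z)=\chi(|z|/r)\,B(z)e_3\,,
\]
with a smooth cutoff $\chi$ equal to one near zero. Then $\|u\|\geq cr^d$ and $\|u\|_{C^2}=O(r^{-2})$. By (\ref{nfe}) and (\ref{PU}),
\[
\|P_\eps u-u\|\leq{\rm const}\,\big(r^{N+1}+\eps\,r^{-d-2}\big)\|u\|\,.
\]
We choose $r^{d+2}=\eps^{\delta/2}$ and $N$ large. Then $\|P_\eps^ju\|\geq(1-{\rm const}\,j\,\eps^{1-\delta/2})\|u\|$ for all $j$, which proves (i).

For (ii), recall that $p_\eps$ is bounded and periodic. Duhamel's formula for (\ref{bloch}) over one turn gives
\[
p_\eps(0)=P_\eps^*\,p_\eps(0)+O(\eps)\,.
\]
Lemma \ref{compact} with $\lambda_\eps=1$ yields the convergent subsequence, as well as $p_0\in H^1(\mu)$ and $Up_0=p_0$. If $|p_0|\geq c$ on a ball around zero, then $p_0/|p_0|$ is an invariant spin field of class $H^1$ on that ball, and $C$ is exceptional.
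\end{pf}

\begin{pf}[ (of Theorem \ref{gen})]
We intersect the set of Proposition \ref{noeig} with the residual set on which $(\omega,\nu)$ is non-resonant. For such a ring every limit in Theorem \ref{dyn} (ii) is zero. Since $\|p_\eps(\theta)\|\leq\|p_\eps(0)\|+O(\eps)$ for $0\leq\theta\leq1$, the first assertion follows.

For the second we use a Plancherel argument, as in Wei's proof of the Gearhart--Pr\"uss theorem \cite{Wei}. Suppose that $\eps\,\tdep(\eps)\geq2a>0$ along a sequence, and let $J=\lfloor a/\eps\rfloor$. There is a unit vector $v$ with $\|P_\eps^jv\|\geq\frac12$ for all $j\leq J$. For $|\lambda|=1$ put
\[
v_\lambda=\sum_{j=0}^J\sin(\pi j/J)\,\lambda^{-j}P_\eps^jv\,.
\]
By Parseval's identity, the mean of $\|v_\lambda\|^2$ over the unit circle is at least $J/8$. After a summation by parts, the same identity shows that the mean of $\|(P_\eps-\lambda)v_\lambda\|^2$ is at most $\pi^2/J$. Hence there is a $\lambda$ with $v_\lambda\neq0$ and
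\[
\|(P_\eps-\lambda)v_\lambda\|\leq\frac{3\pi}{J}\,\|v_\lambda\|\,.
\]
Lemma \ref{compact}, applied to $v_\lambda/\|v_\lambda\|$, produces an eigenvector of $U$ in $H^1(\mu)$. This contradicts Proposition \ref{noeig}.
\end{pf}

\end{document}
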